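\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\Sigma_g}
\newcommand{\cj}{\mathit{conj}}
\newcommand{\Map}{\mathit{Map}}
\newcommand{\Br}{\mathbb{B}_3}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Real Lefschetz fibrations with imaginary critical values]{Complete invariants of real Lefschetz fibrations with imaginary critical values}
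\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real Lefschetz fibrations with arbitrary critical values over an arbitrary compact real surface. If the fiber genus is greater than 1, the {\em real monodromy} is a complete invariant. In genus 1 it becomes complete once a binary decoration of the real part of the base is added. We then consider elliptic fibrations over the sphere with $12k$ singular fibers, $r$ of which are real. We prove that Salepci's decorated real Lefschetz chain is by itself a complete invariant if and only if $r\leq 4k+2$ or $r\geq 12k-2$, and that every chain occurs if and only if $r\leq 4k$.
\end{abstract}
\maketitle

\section{Introduction}
A real Lefschetz fibration is a Lefschetz fibration together with a pair of involutions, of the total space and of the base, which imitate complex conjugation. Its critical values are either real or come in conjugate pairs. Salepci \cite{S1} classified such fibrations over a disk or a sphere under the hypothesis that all critical values are real. Her invariant is the {\em real Lefschetz chain}, which carries a decoration when the fiber genus is 1. In this note we remove the hypothesis on the critical values and the restriction on the base, and we find exactly how far the chain alone remains a complete invariant of elliptic fibrations over the sphere.

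The classification is given in Section~\ref{high} and Section~\ref{ell}. For fiber genus $g>1$, a real Lefschetz fibration is determined by a homomorphism to the extended mapping class group, its {\em real monodromy}, and every homomorphism satisfying the obvious conditions occurs (Theorem~\ref{thmhigh}). For $g=1$, fibrations with a given real monodromy and at least one singular fiber correspond bijectively to decorations of the real part of the base (Theorem~\ref{thmell}).

In Section~\ref{range} we turn to directed elliptic fibrations over the sphere with $12k$ singular fibers, of which $r$ are real. The case $r=12k$ is the subject of \cite{S1,S2}. Theorem~\ref{thmrange} states that the decorated chain determines the fibration exactly when $r\leq 4k+2$ or $r\geq 12k-2$, and that all chains occur exactly when $r\leq 4k$. Thus, when at most one third of the singular fibers are real, we obtain an explicit real version of the Moishezon--Livn\'e classification \cite{Mo}, with a closed formula for the number of fibrations. If the sphere carries the antipodal involution, there is exactly one fibration for $k$ even and none for $k$ odd (Theorem~\ref{thmanti}).

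Without real structures, the classification by monodromy is due to Kas \cite{K} and Matsumoto \cite{Ma}. Degtyarev and Salepci \cite{DS} describe elliptic fibrations over the sphere which have a real section by means of factorizations in the modular group, and they analyze the case of two pairs of imaginary critical values. It is known from \cite{D,DS} that the real part does not always determine such a fibration. For real analytic elliptic surfaces with a fixed Jacobian, Degtyarev, Itenberg and Kharlamov \cite{DIK} computed the real Tate--Shafarevich group and showed that its discrete part is visible in the real part. Section~\ref{ell} adapts their method to smooth fibrations, which need not be algebraic \cite{S2}. The use of harmonic maps in Section~\ref{high} goes back to Earle and Eells \cite{EE}. The last two sections rest on a theorem of Orevkov \cite{O1} on 3-braids.

The text is arranged as follows. Section~\ref{def} contains the definitions, and Section~\ref{elem} deals with neighborhoods of singular fibers. After the two classification theorems, we restate them for the disk and the sphere in terms of chains (Section~\ref{chains}). Section~\ref{range} and Section~\ref{anti} treat elliptic fibrations over the two real forms of the sphere.

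\section{Basic definitions}\label{def}
Let $B$ be a compact connected oriented surface, possibly with boundary, and let $\pi:X\to B$ be a Lefschetz fibration whose regular fibers $F_x=\pi^{-1}(x)$ are diffeomorphic to the closed surface $\Sg$ of genus $g\geq1$. Each singular fiber has one node, and all vanishing cycles are non-contractible. We write $\Delta$ for the set of critical values, which lies in the interior of $B$, and put $B^\circ=B\setminus\Delta$.

\begin{dfn}
A {\em real structure} on $\pi$ consists of an orientation preserving involution $c_X$ of $X$ and an orientation reversing involution $c_B$ of $B$ with $\pi\circ c_X=c_B\circ\pi$. An {\em isomorphism} of real Lefschetz fibrations is a pair $(H,h)$ of orientation preserving equivariant diffeomorphisms, of the total spaces and of the bases, commuting with the projections.
\end{dfn}

We write $\bar x=c_B(x)$ and $B_\R=Fix(c_B)$. As in \cite[Section~3]{S1}, the charts at a real critical point are taken to be equivariant, so that $\pi=z_1^2\pm z_2^2$ and both involutions are complex conjugations. The critical value is called {\em positive} or {\em negative} accordingly. A nearby real fiber contains an invariant vanishing cycle, well-defined up to equivariant isotopy. The real structure preserves its orientation in the positive case and reverses it in the negative case.

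Let $\Map^\pm$ be the group of isotopy classes of all diffeomorphisms of $\Sg$, and $\Map$ its orientation preserving subgroup. The monodromy along a counterclockwise meridian of a critical value is the Dehn twist $t_a$ along the vanishing cycle. Recall that $t_a$ determines $a$ up to isotopy, and that $ft_af^{-1}=t_{f(a)}^{-1}$ if $f$ reverses the orientation. For $g=1$ we have $\Map^\pm=GL(2,\Z)$ and $t_a(x)=x+\langle a,x\rangle a$, where $\langle(1,0),(0,1)\rangle=1$.

Fix a non-real point $b\in B^\circ$ and an oriented identification $F_b\cong\Sg$. Let $\Gamma$ be the set of homotopy classes of paths in $B^\circ$ from $b$ to $b$ or to $\bar b$. It is a group, the orbifold fundamental group of $B^\circ/c_B$. The product $\alpha\alpha'$ is $\alpha'$ followed by $\alpha$ if $\alpha'$ is closed, and $\alpha'$ followed by $\bar\alpha$ otherwise.

\begin{dfn}
The {\em real monodromy} of $\pi$ is the homomorphism $\mu:\Gamma\to\Map^\pm$ which sends a path to the transport of $F_b$ along it, followed by $c_X$ if the path ends at $\bar b$. It is defined up to conjugation by $\Map$.

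A homomorphism $\Gamma\to\Map^\pm$ is {\em admissible} if it sends the closed paths, and only these, to $\Map$, and sends each counterclockwise meridian of a point of $\Delta$ to a twist $t_a$ along a non-contractible curve.
\end{dfn}

Real monodromies are clearly admissible.

\begin{dfn}
Let $\pi$ and $\pi'$ be real Lefschetz fibrations with the same $(B,c_B,\Delta)$. A {\em matching} is a family of isotopy classes $\Phi_x$, $x\in B^\circ$, of orientation preserving diffeomorphisms $F_x\to F'_x$ which is invariant under transport and satisfies $c_{X'}\Phi_xc_X=\Phi_{\bar x}$.

To {\em reparametrize} $\pi$ is to compose it with the end of an equivariant isotopy of $B$ fixing $\Delta$. Matchings are carried along the isotopy. A matching is {\em realizable} if, after a reparametrization of $\pi$, there is an isomorphism $(H,id)$ with $H|_{F_x}\in\Phi_x$ for all $x\in B^\circ$.
\end{dfn}

A matching is determined by $\Phi_b$, so it is the same thing as an element of $\Map$ conjugating $\mu$ to $\mu'$.

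\section{Neighborhoods of singular fibers}\label{elem}
A {\em real code} is a pair $(c,a)$ of a real structure (an orientation reversing involution) on $\Sg$ and a $c$-invariant non-contractible simple closed curve. A fibration over a disk is {\em elementary} if the center is its only critical value. We use the classification of elementary fibrations in the following form. Here $x$ is a boundary point of the disk.

\begin{itemize}
\item[(E1)] (\cite{K,Ma}) Every non-contractible simple closed curve is the vanishing cycle of an elementary fibration. An orientation preserving diffeomorphism $F_x\to F'_x$ which matches the vanishing cycles of two such fibrations up to isotopy extends to an isomorphism.
\item[(E2)] (\cite[Theorem~2]{S1}) Let $x$ be real. Every real code occurs on the fiber $F_x$ of an elementary real fibration. An orientation preserving equivariant diffeomorphism $F_x\to F'_x$ which matches the invariant vanishing cycles up to equivariant isotopy extends to an isomorphism of real fibrations.
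\end{itemize}

\begin{lem}\label{local}
Let $\pi$ be a real Lefschetz fibration over $B$. Let $\pi'$ be one defined over an invariant union of small disks around $\Delta$, and let $\Phi$ be a matching over the punctured disks. Assume that near each real $q\in\Delta$ there is a real point $x$ such that $\Phi_x$ contains a diffeomorphism as in {\rm(E2)}. Then, after a reparametrization of $\pi$, there is an isomorphism over the identity of a neighborhood of $\Delta$ which realizes $\Phi$.
\end{lem}

\pf
Let $q$ be real, and take an invariant disk $D$ around $q$ with $x\in\partial D$. By (E2) there is an isomorphism $(H,h)$ over $D$ with $h(x)=x$ and $H|_{F_x}\in\Phi_x$. The diffeomorphism $h$ is isotopic to the identity through equivariant diffeomorphisms of $D$ fixing $q$ and $x$. Extend this isotopy to $B$, with support near $D$, and reparametrize $\pi$ by it. Now $H$ covers the identity of $D$. It realizes $\Phi$ at $x$, which did not move, and hence over the connected set $D\setminus\{q\}$.

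If $q$ is not real, then $\Phi_x$ matches the vanishing cycles because it matches the local monodromies. We argue in the same way with (E1), and define everything near $\bar q$ by symmetry.
\epf

\begin{lem}\label{geod}
Let $c$ be an isometric real structure on a closed hyperbolic surface $F$. Then every invariant non-contractible simple closed curve $a$ is equivariantly isotopic to the geodesic $a^*$ in its isotopy class.
\end{lem}

\pf
Let $K$ be the group of all lifts of $id$ and $c$ to the hyperbolic plane. Take lifts $\tilde a$ and $\tilde a^*$ with the same ends. Distinct lifts of a simple curve have distinct pairs of ends, so the two lines have the same stabilizer $K_a\subset K$. It contains $\pi_1(a)\cong\Z$ with index 2, and there are three possibilities.

Suppose that $K_a$ contains the reflection in $\tilde a^*$. This reflection acts on $\tilde a$ as an involution fixing the ends, that is, as the identity. Hence $a=a^*$.

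If $K_a$ is generated by a glide reflection, then $a/c$ and $a^*/c$ are freely homotopic one-sided simple closed curves in the interior of $F/c$.

Otherwise, $K_a$ is generated by the reflections in two lines perpendicular to $\tilde a^*$. Then $a/c$ and $a^*/c$ are properly embedded arcs whose lifts join the same two boundary lines of the universal cover of $F/c$. Hence they are properly homotopic.

In the last two cases $a/c$ and $a^*/c$ are isotopic by \cite{Ep}, and the isotopy lifts to $F$.
\epf

\section{Real Lefschetz fibrations of genus $g>1$}\label{high}
Each isotopy class of diffeomorphisms between two closed hyperbolic surfaces is represented by a unique harmonic map \cite{ES,Ha}. This map is a diffeomorphism \cite{SY}, and it depends smoothly on the two metrics \cite{EL}.

\begin{lem}\label{harm}
Let $\Phi$ be a matching of two real $\Sg$-bundles $X$, $X'$, $g>1$, over a real surface $U$, not necessarily compact. Let $C\subset U$ be a closed invariant set, possibly empty, and let $H_0$ be an isomorphism realizing $\Phi$ over the identity of a neighborhood of $C$. Then there is an isomorphism over $id_U$ which realizes $\Phi$ and coincides with $H_0$ over $C$.
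\end{lem}

\pf
Choose an invariant metric on the vertical tangent bundle of $X'$. By an invariant partition of unity, choose one for $X$ such that $H_0$ is a fiberwise isometry over $C$. Replace the metric on each fiber by the conformally equivalent hyperbolic metric. The new metrics are still smooth and invariant, and $H_0$ is still an isometry over $C$.

Let $H_x$ be the harmonic diffeomorphism in $\Phi_x$. These maps form a diffeomorphism $H:X\to X'$. The map $c_{X'}H_xc_X$ is harmonic and lies in $\Phi_{\bar x}$, so it equals $H_{\bar x}$. Thus $H$ is equivariant. Since isometries are harmonic, $H=H_0$ over $C$.
\epf

\begin{thm}\label{thmhigh}
Let $g>1$, let $(B,c_B)$ be any compact connected real surface, and let $\Delta$ be any finite invariant subset of its interior.
\begin{enumerate}
\item Every admissible homomorphism $\Gamma\to\Map^\pm$ is the real monodromy of a real Lefschetz fibration with the set of critical values $\Delta$.
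\item Every matching of two such fibrations is realizable.
\end{enumerate}
Consequently, the isomorphism classes of such fibrations are in one-to-one correspondence with the admissible homomorphisms, considered up to conjugation by $\Map$ and up to orientation preserving equivariant diffeomorphisms of $(B,\Delta)$.
\end{thm}

\pf
We begin with (2). Let $x$ be a real point near a real critical value, and let $a\subset F_x$ and $a'\subset F'_x$ be invariant vanishing cycles. By Lemma~\ref{harm} with $C=\emptyset$, the class $\Phi_x$ contains an equivariant diffeomorphism $\phi$. The invariant curves $\phi(a)$ and $a'$ define the same twist, so they are isotopic. By Lemma~\ref{geod} they are equivariantly isotopic. Lemma~\ref{local} now realizes $\Phi$ over a neighborhood of $\Delta$. Applying Lemma~\ref{harm} with $U=B^\circ$, and with $C$ a union of smaller punctured disks, we obtain an isomorphism over all of $B$.

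To prove (1), let $\mu$ be admissible. The group $\Gamma$ acts on the universal cover $\tilde B$ of $B^\circ$ as the group of lifts of $id$ and $c_B$, and the stabilizers have order at most 2. The group $\Map^\pm$ acts on the Teichm\"uller space $T_g$, which is contractible, and on the universal curve over it. The fixed set of an involution in $T_g$ is non-empty by Nielsen realization \cite{Ke}. It is connected, because two points are joined by a unique Teichm\"uller geodesic.

Take an invariant triangulation of $B^\circ$ in which the real part is a subcomplex. By the above, we can construct a $\mu$-equivariant map $\tilde B\to T_g$ cell by cell, sending the vertices and edges with non-trivial stabilizer into the corresponding fixed sets. Approximate it by a smooth equivariant map, pull back the universal curve, and divide by $\pi_1(B^\circ)$. The result is a real bundle over $B^\circ$ with real monodromy $\mu$.

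It remains to insert the singular fibers. Let $q\in\Delta$ be real, let $c$ be the real structure on a nearby real fiber, and let $t_a$ be the local monodromy. As $c_B$ reverses the meridian, $ct_ac=t_a^{-1}$, so $c$ preserves the isotopy class of $a$. Taking $a$ to be a geodesic of an invariant hyperbolic metric, we get a real code $(c,a)$. Over the punctured disk, the real monodromy is determined by $c$ and $t_a$. By Lemma~\ref{harm}, our bundle is therefore isomorphic there to the elementary fibration given by (E2), which we glue in. At a pair $q\neq\bar q$ we glue in, in the same way, the fibration given by (E1) and its conjugate copy.
\epf

\section{Real elliptic Lefschetz fibrations}\label{ell}
In this section $g=1$, and we assume that $\Delta\neq\emptyset$ or $\partial B\neq\emptyset$. This excludes only torus bundles over closed surfaces, which have an Euler class even in the absence of a real structure.

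An involution of determinant $-1$ in $GL(2,\Z)$ is conjugate under $SL(2,\Z)$ to
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
We call it {\em even} or {\em odd}, respectively. Its centralizer in $SL(2,\Z)$ is $\{\pm1\}$. If $c(a)=\pm a$, then reduction modulo 2 shows that $c$ and $t_a^{\pm1}c$ have different parities. Hence the parity of the real fibers changes at each real critical value.

An even real torus is equivalent to $\R^2/\Z^2$ with $c(x,y)=(x+\frac e2,-y)$, where $e\in\{0,1\}$. It has two real components if $e=0$ and none if $e=1$. Its invariant non-contractible curves are listed in \cite[Section~7]{S1}. Up to equivariant isotopy, they are the {\em twin curves} $y=0$ and $y=\frac12$, whose orientations are preserved by $c$, and, if $e=0$, the curve $x=0$, whose orientation is reversed. The twin curves are interchanged by an equivariant translation. Thus there are three conjugacy classes of even real codes.

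A {\em segment} is a component of $B_\R\setminus\Delta$, so it is an arc or a circle. It is {\em free} if its fibers are even and none of its ends is a negative critical value. The parities of the segments and the signs of the critical values can be read from $\mu$.

\begin{dfn}
A {\em decoration} assigns an element $e_I\in\Z_2$ to each free segment $I$, and a further element $\theta_I\in\Z_2$ to each free segment disjoint from $\partial B$.

The decoration of a fibration is defined as follows. We put $e_I=0$ if and only if the fibers over $I$ have real points. The classes of twin curves form a double covering of $I$. If $I$ is a circle, we put $\theta_I=0$ if and only if this covering is trivial. If $I$ joins two positive critical values, we put $\theta_I=0$ if and only if their invariant vanishing cycles lie in the same sheet.
\end{dfn}

On arcs, $\theta_I$ is the decoration introduced in \cite[Section~8]{S1}.

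Fix an admissible $\mu$. It defines a local system $L$ on $B^\circ$, with fiber $\Z^2$, which is equivariant for $G=\{id,c_B\}$. A fibration with real monodromy $\mu$ comes with an identification $H_1(F_x)=L_x$. We first construct one such fibration.

Let $\cT\to\{|t|<1\}$ be the Tate curve. Its fiber over $t\neq0$ is $\C^*/t^\Z$, its central fiber is nodal with smooth part $\C^*$, and $\C^*$ acts on $\cT$ by translations. The formulas
$$\kappa_-(z)=\bar z,\qquad \kappa_+(z)=1/\bar z,\qquad \kappa'_+(z)=-1/\bar z$$
define real structures covering $t\mapsto\bar t$. The index is the sign of the critical value. The fibers over $t>0$ are even and carry the three even real codes. The inversion $z\mapsto 1/z$ is an automorphism of each of these models.

At each real $q\in\Delta$ choose an equivariant chart $t$ in which the even side is $t>0$, and identify $L$ equivariantly with the homology of the fibers of $(\cT,\kappa_\pm)$, according to the sign of $q$. At each pair $q\neq\bar q$ do the same with two copies of $\cT$ interchanged by $\kappa_-$. Since $\kappa_\pm$ respect the group law, these models can be glued to the bundle $(L\otimes\R)/L$. We get a real Lefschetz fibration $J\to B$ with real monodromy $\mu$.

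The complement of the nodes in $J$ is a smooth family of abelian Lie groups, and it acts on $J$. Let $\cJ$ be its sheaf of smooth sections, and let $\cV$ be the sheaf of smooth sections of its bundle of Lie algebras. The exponential map gives an exact sequence of $G$-sheaves
\begin{equation}\label{exp}
0\to\Lambda\to\cV\to\cJ\to0 .
\end{equation}
Here $\Lambda=L$ on $B^\circ$, and the stalk of $\Lambda$ at $q\in\Delta$ is the infinite cyclic group generated by the vanishing class.

The equivariant $\cJ$-torsors are classified by the equivariant cohomology group $H^1(B;G,\cJ)$, see \cite[Chapter~V]{G}. Twisting $J$ by a torsor $P$, that is, regluing it by translations, we get a fibration $X_P$ with an involution. At a real $q\in\Delta$, the group $H^1(G;\cJ_q)=H^2(G;\Lambda_q)$ is trivial if $q$ is negative. It has order 2 if $q$ is positive, and the non-trivial element gives $\kappa'_+$. So near $\Delta$ the fibration $X_P$ is one of our models. It is thus a real Lefschetz fibration with real monodromy $\mu$.

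\begin{lem}\label{torsor}
After a reparametrization, every real Lefschetz fibration $X\to B$ with real monodromy $\mu$ is isomorphic to some $X_P$ by an isomorphism inducing the identity on $B$ and on $L$.
\end{lem}

\pf
Let $q\in\Delta$ be real. The real code on a nearby even fiber is conjugate to that of one of the three models. The conjugating diffeomorphism acts on $L$ by an element of $SL(2,\Z)$ commuting with the real structure, hence by $\pm1$. Composing it with the inversion if necessary, we may assume that it acts by $1$. By Lemma~\ref{local}, we can then identify $X$ near $\Delta$ with the models, compatibly with $L$.

Choose an invariant metric on the regular fibers of $X$ which, near $\Delta$, defines the conformal structures of the models. The Abel--Jacobi map makes each regular fiber $F_x$ a principal homogeneous space under $(L_x\otimes\R)/L_x$. This action is smooth in $x$ and compatible with the real structures. Near $\Delta$ it is the standard action on $\cT$. Therefore the sections of $X$ avoiding the nodes form an equivariant $\cJ$-torsor $P$, and $X=X_P$.
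\epf

\begin{lem}\label{vanish}
$H^2(B;\Lambda)=0$.
\end{lem}

\pf
We have $H^2(B;\Lambda)=H^2_c(B^\circ;L)=H_0(B^\circ,\partial B;L)$. This group is zero if $\partial B\neq\emptyset$. If $B$ is closed, it is the group of coinvariants of the monodromy. Suppose that it maps onto $\Z/p$ for a prime $p$. The kernel of $L/pL\to\Z/p$ is then a local system of subgroups of order $p$ in the regular fibers of $J$, and it contains all vanishing classes.

Give these fibers conformal structures which agree with those of $\cT$ near $\Delta$. We obtain a continuous map from $B$ to the modular curve $X_0(p)$, which parametrizes elliptic curves with a subgroup of order $p$. The preimage of the two cusps is $\Delta$. Near each point of $\Delta$ our subgroup consists of the $p$-th roots of unity in $\C^*/t^\Z$. So this point goes to the cusp $\infty$, at which $t$ is a local coordinate. The degree of the map, computed at $\infty$, is $|\Delta|>0$. But the other cusp is not in the image, a contradiction.
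\epf

\begin{thm}\label{thmell}
Let $g=1$, let $(B,c_B)$ be any compact connected real surface, and let $\Delta$ be any finite invariant subset of its interior, non-empty if $B$ is closed.
\begin{enumerate}
\item Every admissible homomorphism $\Gamma\to GL(2,\Z)$, with every decoration, comes from a real Lefschetz fibration with the set of critical values $\Delta$.
\item A matching of two such fibrations is realizable if and only if they have the same decoration.
\end{enumerate}
Consequently, the isomorphism classes of such fibrations are in one-to-one correspondence with the decorated admissible homomorphisms, considered up to conjugation by $SL(2,\Z)$ and up to orientation preserving equivariant diffeomorphisms of $(B,\Delta)$.
\end{thm}

\pf
Isomorphisms and reparametrizations preserve decorations. By Lemma~\ref{torsor}, it is enough to show that the decoration of $X_P$ defines a bijection from $H^1(B;G,\cJ)$ to the set of all decorations.

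Let $\rho:B\to Q=B/G$ be the projection. For a $G$-sheaf $\mathcal F$ on $B$, let $\cH^j(\mathcal F)$ be the $j$-th cohomology sheaf of $G$ with coefficients in $\rho_*\mathcal F$, and write $\mathcal F^G=\cH^0(\mathcal F)$. For $j>0$ this sheaf is supported on $B_\R$, where its stalks are $H^j(G;\mathcal F_x)$. Put $\cA=\cH^1(\Lambda)$ and $\cB=\cH^2(\Lambda)$. Since $\cV$ is a sheaf of real vector spaces, \eqref{exp} gives $\cH^1(\cJ)=\cB$ and an exact sequence
\begin{equation}\label{inv}
0\to\Lambda^G\to\cV^G\to\cJ^G\to\cA\to0 .
\end{equation}

The cokernel of the norm map $\rho_*\Lambda\to\Lambda^G$ is supported on the curve $B_\R$, and $\dim Q=2$. Hence $H^2(B;\Lambda)$ maps onto $H^2(Q;\Lambda^G)$, and the latter group is zero by Lemma~\ref{vanish}. The sheaf $\cV^G$ is fine, so $\cV^G/\Lambda^G$ has no cohomology in positive degrees. Now \eqref{inv} gives
$$H^1(Q;\cJ^G)=H^1(B_\R;\cA),\qquad H^2(Q;\cJ^G)=0 .$$
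The spectral sequence $H^i(Q;\cH^j(\cJ))\Rightarrow H^{i+j}(B;G,\cJ)$ of \cite[Chapter~V]{G} therefore yields
\begin{equation}\label{ses}
0\to H^1(B_\R;\cA)\to H^1(B;G,\cJ)\to H^0(B_\R;\cB)\to0 .
\end{equation}

Let $\Z_\pm$ denote $\Z$ with the action of $G$ by $\pm1$. The stalk of $\Lambda$ is $\Z[G]$ on an odd segment and $\Z_+\oplus\Z_-$ on an even segment. At a critical value of sign $\pm$ it is the summand $\Z_\pm$. Hence $\cA$ and $\cB$ are supported on the closures of the even segments, which are pairwise disjoint. On such a closure, $\cA$ is the constant sheaf $\Z_2$ with the stalks at the positive ends replaced by zero, and $\cB$ is the constant sheaf $\Z_2$ with the stalks at the negative ends replaced by zero. Thus $H^0(B_\R;\cB)$ has one summand $\Z_2$ for each free segment, and $H^1(B_\R;\cA)$ has one for each free segment disjoint from $\partial B$.

The image of $P$ in $H^0(B_\R;\cB)$ vanishes at a regular real point $x$ exactly when $P$ has an invariant section near $x$, that is, when the fiber of $X_P$ over $x$ has a real point. So this image is the collection $(e_I)$.

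Adding to $P$ a class $\xi\in H^1(Q;\cJ^G)$ amounts to regluing $X_P$ by a cocycle of invariant sections of $\cJ$. We may use a cover in which each critical value belongs to only one set. On an even fiber, an invariant section is a translation by $(s,0)$ or by $(s,\frac12)$. Its image in $\cA$ is non-zero exactly in the second case, that is, when it interchanges the twin curves. Hence the collection $(\theta_I)$ changes by the image of $\xi$ in $H^1(B_\R;\cA)$. Together with \eqref{ses}, this proves that $P\mapsto(e_I,\theta_I)$ is a bijection.
\epf

\section{Extended real Lefschetz chains}\label{chains}
Let the base be $(D^2,\cj)$ or $(S^2,\cj)$. A fibration is {\em directed} if $B_\R$ is oriented, and isomorphisms of directed fibrations must preserve this orientation. The {\em upper half} of the base is the one lying to the left of $B_\R$. We denote by $r$ the number of real critical values and by $w$ the number of pairs of imaginary ones.

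\begin{dfn}
An {\em extended chain} $(c_0;a_1,\dots,a_r\,|\,b_1,\dots,b_w)$ consists of an orientation reversing involution $c_0\in\Map^\pm$ and isotopy classes $a_i$, $b_j$ of non-contractible simple closed curves such that
$$c_{i-1}(a_i)=a_i,\quad\text{where } c_i=t_{a_i}c_{i-1}.$$
We put $m=t_{b_1}\cdots t_{b_w}$ and call the chain {\em closed} if $mc_rm^{-1}=c_0$.

A {\em Hurwitz move} replaces $(b_j,b_{j+1})$ by $(t_{b_j}(b_{j+1}),b_j)$. The {\em shift} of a closed chain with $r>0$ is $(c_1;a_2,\dots,a_r,m^{-1}(a_1)\,|\,b_1,\dots,b_w)$.
\end{dfn}

\begin{cor}\label{corchains}
Let $r+w>0$. If $g>1$, the isomorphism classes of directed real Lefschetz fibrations over $D^2$ correspond bijectively to the extended chains up to conjugation by $\Map$ and Hurwitz moves. Over $S^2$ they correspond to the closed extended chains up to these operations and shifts. If $g=1$, the same holds for extended chains equipped with a decoration.
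\end{cor}

\pf
Let $I_0,\dots,I_r$ be the consecutive segments, where $I_r=I_0$ on the sphere. Place $b$ in the upper half close to $I_0$. Let $s_i$ be the symmetric path which runs from $b$ alongside $B_\R$ up to $I_i$, crosses $I_i$, and returns to $\bar b$. Let $x_1,\dots,x_w$ be standard meridians of the upper critical values, whose product $x=x_1\cdots x_w$ is parallel to the boundary of the upper half. Then $\Gamma$ is generated by the $s_i$ and the $x_j$. The relations are $s_i^2=1$ and, on the sphere, $s_r=x^{-1}s_0x$. The element $s_is_{i-1}$ is a counterclockwise meridian of the $i$-th real critical value. So the formulas $\mu(s_i)=c_i$ and $\mu(x_j)=t_{b_j}$ identify admissible homomorphisms with (closed) extended chains.

An orientation preserving equivariant diffeomorphism of $(B,\Delta)$ preserves the direction if and only if it preserves the upper half. Up to isotopy, such diffeomorphisms are generated by the half-twists of the upper critical values and, on the sphere, by the rotation of a collar of $B_\R$ through one segment. They act by Hurwitz moves and by the shift. It remains to apply Theorems~\ref{thmhigh} and~\ref{thmell}.
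\epf

For $w=0$ we recover the unmarked form of \cite[Theorem~9]{S1}, and \cite[Theorem~13]{S1}.

By Theorem~\ref{thmhigh}, if $g>1$ then the data $(c_0;a_1,\dots,a_r)$ and $m$ determine a fibration over $S^2$ in a neighborhood of the real circle. To see whether they determine it everywhere, we use two identities in $SL(2,\Z)$, both checked by multiplying matrices:
\begin{gather}
t_{(1,2)}\,t_{(3,1)}=t_{(1,3)}\,t_{(2,1)},\label{aur}\\
t_{(1,1)}\,t_{(1,-1)}\,t_{(1,0)}^{w-2}=t_{(1,2)}\,t_{(1,0)}\,t_{(1,0)}^{w-2}=-\,t_{(0,1)}^{-4}\,t_{(1,0)}^{w-2}.\label{ds}
\end{gather}
The first is taken from Auroux \cite{A}, as is the idea of distinguishing factorizations by the two invariants used below. For $w=2$ the second appears in \cite[Theorem~1.3]{DS}.

\begin{prop}\label{highsharp}
Let $g>1$. If $w\leq1$, a directed fibration over $S^2$ is determined by $(c_0;a_1,\dots,a_r)$ and $m$. For each $w\geq2$ there are non-isomorphic fibrations with $w$ pairs of imaginary critical values for which these data coincide.
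\end{prop}

\pf
The first claim holds because $t_{b_1}$ determines $b_1$.

For the second, we show that any $b_1,\dots,b_w$ occur in a closed chain whose part $(c_0;a_1,\dots,a_r)$ depends only on $m$. View $\Sg$ as the double of a disk with $g$ holes placed along a diameter, and let $c_0$ be the reflection. Let $M$ be the set of $f\in\Map$ for which some sequence $a_1,\dots,a_r$ leads from $c_0$ to $c_r=fc_0f^{-1}$. Concatenating a sequence for $f$ with the image under $f$ of a sequence for $f'$, we see that $M$ is a monoid. If $c_0(a)=a$, the sequence $a,a$ shows that $t_a\in M$.

The doubles of the pieces of the diameter and the boundaries of the holes form a chain $d_1,\dots,d_{2g+1}$ of invariant curves. Let $d'$ and $d''$ be the doubles of two arcs joining the second hole to the outer boundary, one on each side of the diameter. The relations
$$(t_{d_1}\cdots t_{d_{2g+1}})^{2g+2}=1,\qquad (t_{d_1}t_{d_2}t_{d_3})^4=t_{d'}t_{d''}$$
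show that $M$ also contains all $t_{d_i}^{-1}$ and $t_{d'}^{-1}$. These twists generate $\Map$ by Humphries' theorem (see \cite{FM} for this theorem and for the relations). Hence $M=\Map$, and in particular $m^{-1}\in M$.

Now place the curves of \eqref{aur} and \eqref{ds} in a one-holed torus in $\Sg$. Its mapping class group is the braid group $\Br$, in which an element is determined by its matrix and its exponent sum. So in each identity the two products of positive twists give the same $m\in\Map$. If $w\geq3$, the quotient of $H_1(\Sg)$ by the classes of the $b_j$ is torsion free for the first product in \eqref{ds}, and has torsion $\Z_2$ for the second. This quotient is not affected by the operations of Corollary~\ref{corchains}.

If $w=2$ we use \eqref{aur}. Orient the curves so that $\langle b_1,b_2\rangle=-5$. Then $b_2\equiv\lambda b_1$ modulo 5, with $\lambda=3$ on the left and $\lambda=2$ on the right. Conjugations and shifts preserve $\lambda$. A Hurwitz move replaces it by $-\lambda^{-1}$, which fixes both 2 and 3.
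\epf

\section{Decorated real Lefschetz chains of elliptic fibrations over the sphere}\label{range}
We now consider directed elliptic fibrations over $(S^2,\cj)$. The abelianization of $SL(2,\Z)$ is $\Z/12$, generated by a twist, so $r+2w=12k$. We assume that $k\geq1$. The number $r$ is even, since the parities of the segments alternate.

\begin{dfn}
A {\em decorated cyclic chain} of length $r$ is an oriented circle with $r$ marked points, together with a sign at each point, a parity on each segment, and a decoration. The parity must change at each marked point. Such chains are considered up to orientation preserving homeomorphism.
\end{dfn}

Every fibration defines a decorated cyclic chain. Signs, parities and the numbers $e_I$ record the conjugacy classes of the real codes, so this is the decorated real Lefschetz chain of \cite{S1} read cyclically. Compare also the necklace diagrams of \cite{S2}.

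Let $\Br=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$, and put $\delta=\sigma_2\sigma_1$ and $\omega=\delta\sigma_2$. Then
\begin{equation}\label{letters}
\delta^{-1}\omega=\sigma_2,\qquad\delta^{-2}\omega=\delta^{-1}\sigma_2=\sigma_1^{-1}.
\end{equation}
We map $\Br$ onto $PSL(2,\Z)=\langle\delta\rangle*\langle\omega\rangle$ by $\sigma_1\mapsto t_{(0,1)}$ and $\sigma_2\mapsto t_{(1,0)}$. The kernel is generated by the central element $\delta^3=\omega^2$, of exponent sum 6. Hence each twist lifts to a unique conjugate of $\sigma_1$. A {\em quasipositive factorization} of a braid is a factorization into such conjugates.

The {\em band generators} are $\sigma_1$, $\sigma_2$ and $\sigma_1^{-1}\sigma_2\sigma_1$. Conjugation by $\delta$ permutes them cyclically. A word in these letters, without inverses, is called {\em band-positive}, and so is the braid it represents. We need the following theorem of Orevkov \cite[Theorem~2 and Corollary~4]{O1}.

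\begin{itemize}
\item[(O)] Let $W$ be a band-positive word and $p\geq0$. Every quasipositive factorization of $W\delta^{-p}$ is Hurwitz equivalent to one of the form $(A_jy_jA_j^{-1})_{j=1}^w$. Here $W=W_1y_1\cdots W_wy_wW_{w+1}$ as a word, the $y_j$ are letters, $A_j=W_1\cdots W_j$, and $W_1\cdots W_{w+1}=\delta^p$. In particular, a braid has finitely many Hurwitz classes of quasipositive factorizations, and a band-positive braid has exactly one.
\end{itemize}

Number the segments of a cyclic chain as $I_0,I_1,\dots,I_r=I_0$. For $1\leq i\leq r$, put $\varepsilon_i=1$ if $I_i$ is even and its ends have the same sign, or if $I_i$ is odd and its ends have different signs. Otherwise put $\varepsilon_i=0$. The number of sign changes along the circle is even, which means that
\begin{equation}\label{parity}
\varepsilon_1+\dots+\varepsilon_r\equiv r/2\pmod 2 .
\end{equation}
Conversely, each sequence satisfying \eqref{parity} comes from a cyclic chain. The next lemma is a variant of the computation of the monodromy of a necklace diagram in \cite{S2}.

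\begin{lem}\label{word}
There is a sequence $(c_0;a_1,\dots,a_r)$ with prescribed alternating parities and prescribed signs, and it is unique up to conjugation by $SL(2,\Z)$. The equation $mc_rm^{-1}=c_0$ has exactly two solutions $\pm m\in SL(2,\Z)$. In $PSL(2,\Z)$, the element $m$ is conjugate to
\begin{equation}\label{eqword}
\omega^{\varepsilon_r}\delta^{-1}\cdots\,\omega^{\varepsilon_2}\delta^{-1}\,\omega^{\varepsilon_1}\delta^{-1}.
\end{equation}
\end{lem}

\pf
The parity determines $c_0$ up to conjugation. The class $\pm a_i$ is the primitive eigenvector of $c_{i-1}$ whose eigenvalue is the sign of the $i$-th point. The involutions $c_r$ and $c_0$ have the same parity, so they are conjugate, and their centralizers are $\{\pm1\}$. This proves the first two claims, and the third one if $r=0$.

Call a basis $(x,y)$ with $\langle x,y\rangle=1$ {\em adapted} to an even $c$ if it consists of eigenvectors, and to an odd $c$ if $c(x)=\pm y$. In both cases there are four adapted bases, permuted cyclically by $(x,y)R=(y,-x)$. Let $f_i=(x,y)$ be a basis adapted to $c_{i-1}$ such that $a_i=\pm x$ if $c_{i-1}$ is even, and $a_i=\pm(x+y)$ if it is odd. This basis is unique up to sign. Let $\eta$ be the sign of the $i$-th point. For $c_i=t_{a_i}c_{i-1}$ we find
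\begin{align*}
c_i(y)&=-\eta(x+y)&&\text{if $c_{i-1}$ is even,}\\
c_i(y)&=-\eta y,\quad c_i(x+y)=\eta(x+y)&&\text{if $c_{i-1}$ is odd.}
\end{align*}
In both cases the basis $(x',y')=(x,y)S=(y,-x-y)$ is adapted to $c_i$. We have $a_i=\pm(x'+y')$ if $c_i$ is odd, and $a_i=\pm y'$ if $c_i$ is even. Moreover, $a_{i+1}=\pm a_i$ exactly when the ends of $I_i$ have the same sign. It follows that $f_{i+1}=\pm f_iSR^{\varepsilon_i}$.

This holds also for $i=r$, with $a_{r+1}=m^{-1}(a_1)$ and $f_{r+1}=m^{-1}f_1$. So $m^{-1}$ is conjugate to $\pm SR^{\varepsilon_1}\cdots SR^{\varepsilon_r}$. Finally, the images of $\delta$ and $\omega$ are
$\bigl(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\bigr)=-S$ and $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)=-R$.
\epf

By \eqref{parity}, the exponent sum of \eqref{eqword} is $3\sum\varepsilon_i-2r\equiv-r/2\equiv w$ modulo 6. Hence $\pm m$ has a unique lift $\beta\in\Br$ of exponent sum $w$. The ways of completing $(c_0;a_1,\dots,a_r)$ to a closed extended chain with $w$ curves $b_j$ are exactly the quasipositive factorizations of $\beta$. Note also that
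\begin{equation}\label{rw}
r-w=\tfrac32(r-4k).
\end{equation}

\begin{lem}\label{positive}
If $r\leq4k$, then $\beta$ is conjugate to a band-positive braid. If $r=4k+2$, then $\beta$ is conjugate either to a band-positive braid or to $\sigma_1^{-1}\sigma_2^{w+1}$. The braid $\sigma_1^{-1}\sigma_2^{w+1}$ has no quasipositive factorization for any $w\geq0$.
\end{lem}

\pf
Reduce the word \eqref{eqword} cyclically, by deleting subwords $\delta^{-3}$ and $\omega^2$. If only a power of $\delta$ or of $\omega$ is left, then $\beta$ is conjugate to a power of $\delta$ or of $\omega$. The exponent is non-negative because $w\geq0$, so this power is band-positive.

Otherwise we are left, up to cyclic permutation, with a product $V$ of $u$ factors $\delta^{-1}\omega$ and $v$ factors $\delta^{-2}\omega$, where $u+2v\leq r$. The braid $\beta$ is conjugate to $\delta^{3j}V$ for some $j$. By \eqref{letters}, the factors are $\sigma_2$ and $\delta^{-1}\sigma_2$. Moving all $\delta^{-1}$ to the left, we get $\delta^{3j}V=\delta^pW$, where $W$ is band-positive of length $u+v$ and $p=3j-v$. Comparing exponent sums gives
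$$2p=w-u-v\geq w-r+v .$$
If $r\leq4k$, then $w\geq r$ by \eqref{rw}, and so $p\geq0$. If $r=4k+2$, then $2p\geq v-3$. In this case $p<0$ forces $p=-1$ and $v\leq1$. Then $p=3j-v$ gives $v=1$ and $j=0$, so $u=w+1$.

The braid $\sigma_1^{-1}\sigma_2^{w+1}$ is conjugate to $\sigma_2^{w+2}\delta^{-1}$. Since no power of $\sigma_2$ equals $\delta$, the last claim follows from (O).
\epf

\begin{thm}\label{thmrange}
Let $k\geq1$, and let $r$ be even with $0\leq r\leq12k$. Consider the map which assigns its decorated cyclic chain to each isomorphism class of directed real elliptic Lefschetz fibrations over $(S^2,\cj)$ with $12k$ singular fibers, exactly $r$ of which are real. This map is finite-to-one, and
\begin{enumerate}
\item it is onto the set of decorated cyclic chains of length $r$ if and only if $r\leq4k$;
\item it is injective if and only if $r\leq4k+2$ or $r\geq12k-2$.
\end{enumerate}
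\end{thm}

\pf
By Corollary~\ref{corchains} and Lemma~\ref{word}, the Hurwitz classes of quasipositive factorizations of $\beta$ map onto the set of fibrations with a given decorated cyclic chain. By (O) there are finitely many classes. By (O) and Lemma~\ref{positive}, there is exactly one if $r\leq4k$, and at most one if $r=4k+2$. If $r\geq12k-2$, then $w\leq1$, and there is at most one factorization. It remains to construct counterexamples for all other $r$. Recall from \eqref{rw} that $r-w$ is divisible by 3.

Let $r\geq4k+2$, so that $r-w\geq3$. The word
$$(\delta^{-2}\omega)\,(\delta^{-1}\omega)^{w+1}\,\delta^{-(r-w-3)}$$
has $r$ letters $\delta^{-1}$ and $w+2$ letters $\omega$, and $w+2\equiv r/2$ modulo 2. So, up to cyclic permutation, it is the word \eqref{eqword} of a cyclic chain. For this chain $\beta$ is conjugate to $\sigma_1^{-1}\sigma_2^{w+1}$, so the chain does not occur. This proves (1).

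Let $4k+4\leq r\leq12k-4$, so that $r-w\geq6$ and $w\geq2$. In the same way,
$$(\delta^{-2}\omega)^4\,(\delta^{-1}\omega)^{w-2}\,\delta^{-(r-w-6)}$$
is the word of a cyclic chain. After a conjugation we have $m=\pm t_{(0,1)}^{-4}t_{(1,0)}^{w-2}$. Fix a decoration. The two factorizations \eqref{ds} give two fibrations with the same decorated cyclic chain. Let $N_1,N_2\subset\Z^2$ be the subgroups spanned by their curves $b_j$. These subgroups are preserved by the monodromy over the upper half, so each $N_i$ is a well-defined subgroup of the homology of every regular real fiber. An isomorphism of directed fibrations must carry $N_1$ to $N_2$. If $w\geq3$, then $N_1=\Z^2$ while $N_2$ has index 2, so there is no isomorphism.

If $w=2$, then $N_1=\langle(1,1),(1,-1)\rangle$ and $N_2=\langle(1,2),(1,0)\rangle$ are distinct subgroups of index 2. We can arrange that the decorated chain has no rotational symmetry. For $k\geq2$ this is automatic: exactly four of the $\varepsilon_i$ equal 1, and the cyclic distances between them are $2,2,2$ and $r-6>2$. For $k=1$ we have $r=8$, and our word comes from the chain with all signs positive. This chain has four free segments, and we put $\theta_I=1$ on exactly one of them. An isomorphism must now preserve $I_0$. It acts on the homology of a fiber over $I_0$ by an element of $SL(2,\Z)$ commuting with $c_0$, that is, by $\pm1$. So it cannot carry $N_1$ to $N_2$.
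\epf

\begin{cor}
Let $r$ be even with $0<r\leq4k$. The number of isomorphism classes of directed real elliptic Lefschetz fibrations over $(S^2,\cj)$ with $12k$ singular fibers, exactly $r$ of which are real, is
$$\frac2r\sum_{d\,\mid\, r/2}\varphi(d)\,7^{\,r/(2d)},$$
where $\varphi$ is Euler's function. For $r=0$ the number is $5$.
\end{cor}

\pf
A chain of length $r>0$ is a cyclic sequence of $r/2$ even segments with signs at their ends. There are three kinds of such segments with a negative end, and four kinds of decorated segments with two positive ends. The formula counts cyclic words of length $r/2$ in 7 letters. If $r=0$, the circle is either odd, or even with one of four decorations.
\epf

\begin{rem}
For $4k+4\leq r\leq12k-4$ we do not obtain a closed list. For each chain, however, (O) produces finitely many extended chains which represent all the fibrations. A criterion for Hurwitz equivalence of the resulting factorizations is given in \cite{O2}.
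\end{rem}

\section{Elliptic fibrations over the sphere without real points}\label{anti}
The other real structure on $S^2$ is the antipodal map. In this case there is no chain and no decoration.

\begin{thm}\label{thmanti}
Let $k\geq1$. Over the sphere with the antipodal real structure there is, up to isomorphism, exactly one real elliptic Lefschetz fibration with $12k$ singular fibers if $k$ is even, and none if $k$ is odd.
\end{thm}

\pf
Choose an invariant simple closed curve through $b$ which avoids $\Delta$. It bounds a disk containing $w=6k$ critical values, one from each pair. Let $s$ be the half of the oriented boundary of this disk running from $b$ to $\bar b$, and let $x_1,\dots,x_w$ be standard meridians in the disk. Then $\Gamma=\langle s,x_1,\dots,x_w\mid x_1\cdots x_w=s^2\rangle$. So an admissible homomorphism is a tuple $(\gamma\,|\,b_1,\dots,b_w)$ with
$$\gamma\in GL(2,\Z),\qquad\det\gamma=-1,\qquad t_{b_1}\cdots t_{b_w}=\gamma^2 .$$
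Any two such systems of paths are related by an orientation preserving equivariant diffeomorphism. By Theorem~\ref{thmell}, every tuple defines a fibration, unique up to isomorphism. This fibration does not change under conjugation by $SL(2,\Z)$ or under Hurwitz moves.

We can also push the end of $\bar s$ across the first critical value, along the arc defining $x_1$, and modify $s$ symmetrically. This replaces $s$ by $x_1^{-1}s$. Hence the same fibration is defined by a tuple whose first entry is $t_{b_1}^{-1}\gamma$. We call this operation a {\em slide}.

We claim that these operations can turn $\gamma$ into an involution. The group $GL(2,\Z)$ acts with finite vertex stabilizers on the trivalent tree dual to the Farey tessellation, and $SL(2,\Z)$ is transitive on the vertices. Let $o$ be the vertex whose stabilizer in $\Br$ is $\langle\delta\rangle$. The three band generators carry $o$ to its three neighbors. Let $\ell(\gamma)$ be the least distance by which $\gamma$ moves a vertex.

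Suppose that $\gamma^2\neq1$. As $\det\gamma=-1$, the element $\gamma$ has infinite order. It therefore translates an axis $(o_i)_{i\in\Z}$, so that $\gamma(o_i)=o_{i+\ell}$ with $\ell=\ell(\gamma)\geq1$. After a conjugation, $o_0=o$. Choose band generators $y_1,\dots,y_{2\ell}$ successively so that $y_1\cdots y_i(o)=o_i$, and put $W=y_1\cdots y_{2\ell}$. Let $\beta$ be the product of the lifts of the $t_{b_j}$. It also takes $o$ to $o_{2\ell}$, so $\beta=W\delta^{-p}$ for some $p\in\Z$.

By (O), after Hurwitz moves the first factor is $Ay_iA^{-1}$, where $A=y_1\cdots y_{i-1}$ and $1\leq i\leq2\ell$. (If $p<0$, then $\beta$ is band-positive, and we can take $i=1$.) Thus $t_{b_1}(o_{i-1})=o_i$, and
$$t_{b_1}^{-1}\gamma(o_{i-\ell})=o_{i-1}.$$
So the slide decreases $\ell(\gamma)$, and the claim follows by induction.

Now let $\gamma^2=1$. A product of $w$ twists is the identity, so $12$ divides $w$, and $k$ is even. The braid $\beta=\delta^{3k}$ is band-positive, so by (O) all its factorizations are Hurwitz equivalent. As $\beta$ is central, a conjugate of a factorization is again a factorization. Hence we may take any curve for $b_1$. If $\gamma$ is odd, we take an eigenvector of $\gamma$, and a slide makes $\gamma$ even. All even involutions are conjugate. Therefore every fibration is isomorphic to the one given by $\gamma=\mathrm{diag}(1,-1)$ and the factorization $(t_{(1,0)}t_{(0,1)})^{3k}=1$. For even $k$ this tuple does define a fibration.
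\epf

\end{document}
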